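\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\mult}{mult}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{notation}[theo]{Notation}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{Upper motives of projective linear groups and Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field, $\FF$ a finite field and $A$ a central simple $F$-algebra. De Clercq classified the upper motives of $\PGL_1(A)$ with coefficients in $\FF$, and deduced the motivic dichotomy of $\PGL_1$. This note gives an elementary proof of the classification. The $K$-theory of twisted Grassmannians and the incompressibility of generalized Severi-Brauer varieties are both replaced by a single dimension count in a graded module over a polynomial ring.
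\end{abstract}

\maketitle

The purpose of this note is to give a short proof of De Clercq's classification of the upper motives of projective linear groups \cite[Theorem 4.4]{DC}, which is theorem \ref{main} below. It says that if $D$ is a $p$-primary division algebra and $p^k<\deg(D)$, then the integer $k$ and the subgroup of the Brauer group generated by $D$ form a complete set of invariants for the upper motive of the generalized Severi-Brauer variety $X(p^k;D)$. The case of classical Severi-Brauer varieties goes back to Amitsur \cite[Theorem 9.3]{Am}. The motivic dichotomy follows in theorem \ref{dicho}. The partial results of \cite{DC} on products of several groups are not considered here.

The earlier proofs that we know of, in \cite{DC} and \cite{DCnote}, depend on two deep theorems. Karpenko's incompressibility theorem \cite[\S 4]{Ka}, itself proved by induction from the structure theory of motivic decompositions, serves to match the degrees of the algebras and the dimensions of the ideals. The index reduction formula of Merkurjev, Panin and Wadsworth \cite{MPW}, which comes from the $K$-theory of twisted flag varieties, is then combined with a comparison of exponents to match the Brauer classes.

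We invoke neither theorem. A rational map between twisted Grassmannians defines a graded module of polynomial maps, and the Hilbert polynomial of this module yields a divisibility relation (lemma \ref{key}). Applying this relation twice recovers both invariants at once. Apart from Hilbert's theorem, the argument needs only Galois descent and the first properties of the index. The only result on motives used in the classification is the formal criterion recalled in fact \ref{crit}.

Several ingredients have antecedents. The statement of lemma \ref{key} is one half of the index reduction formula, due to Schofield and Van den Bergh \cite{SVdB} for classical Severi-Brauer varieties and extended in \cite{Bl,Wa,MPW}; what we contribute is the elementary proof. Finite differences of Hilbert polynomials were applied to index reduction in \cite{SVdB}, and again in \cite[\S 2.4]{KL}. The description of a point of a twisted Grassmannian by an unordered spanning set is used in \cite{KS,Ko}. Splitting a tensor power of an algebra generically, as we do for theorem \ref{rat}, is the exponent reduction device of \cite{SVdB}. Finally, the passage from rational points to motives in the last section follows \cite{DC}.

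The first two sections collect the background, and the third contains the main argument.

\section{Background}

Throughout, $F$ is an arbitrary field, $L$ is a separable closure of $F$ and $p$ is a prime, possibly equal to the characteristic of $F$. Note that $L$ is infinite.

\textbf{Algebras and their ideals.} Let $A$ be a central simple $F$-algebra. We write $\langle A\rangle$ for the subgroup of $\Br(F)$ generated by its class, and $A^{\otimes -i}$ for the $i$-th tensor power of the opposite algebra. We call $A$ \emph{$p$-primary} if its degree is a power of $p$. Division algebras are understood to be central. For $0\le d\le \deg(A)$, the \emph{generalized Severi-Brauer variety} $X(d;A)$ parametrizes the right ideals of reduced dimension $d$ in $A$. The following properties are standard (see \cite[Proposition 1.17]{KMRT} and \cite[\S 4.5]{GS}).

\begin{fact}\label{basic}
Let $K/F$ be a field extension.
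\begin{enumerate}
\item[(i)] The variety $X(d;A)$ has a $K$-point if and only if $\ind(A_K)$ divides $d$.
\item[(ii)] If $\langle A\rangle=\langle B\rangle$, then $\ind(A_K)=\ind(B_K)$. This applies in particular if $A$ is $p$-primary and $B=A^{\otimes j}$ with $j$ prime to $p$.
\item[(iii)] If $A$ is $p$-primary and $[K:F]$ is finite and prime to $p$, then $\ind(A_K)=\ind(A)$.
\end{enumerate}
\end{fact}

\textbf{Stable subspaces.} Write $A_L=\End(V)$ for an $L$-vector space $V$. By the Skolem-Noether theorem, each $\sigma\in\Gal(L/F)$ acts on $A_L$ as conjugation by a $\sigma$-semilinear bijection $\sigma_V$ of $V$, unique up to a scalar. The right ideals of reduced dimension $d$ in $A_L$ are the spaces $\Hom(V,U)$, where $U\subset V$ has dimension $d$. Thus $X(d;A)_L$ is the Grassmannian of such subspaces, and $\sigma$ acts on its $L$-points by $U\mapsto\sigma_V(U)$. We call $U$ \emph{stable} if $\sigma_V(U)=U$ for all $\sigma$. A stable subspace is an $F$-point of $X(\dim U;A)$, so fact \ref{basic}(i) gives the following.

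\begin{fact}\label{stable}
The dimension of a stable subspace of $V$ is a multiple of $\ind(A)$.
\end{fact}

\textbf{Hilbert polynomials.} Let $R$ be a polynomial ring over $L$ in $N\geq 1$ variables of degree one. Let $M=\bigoplus_{i\geq 0}M_i$ be a finitely generated graded $R$-module, of rank $e=\dim_{\Frac(R)}M\otimes_R\Frac(R)$. By Hilbert's theorem, $\dim M_i$ agrees for large $i$ with a polynomial of the form $e\,i^{N-1}/(N-1)!+(\text{terms of lower degree})$; see \cite[\S 4.1]{BH}. The $(N-1)$-th finite difference of this polynomial is the constant $e$, which gives the next statement.

\begin{fact}\label{hilb}
The rank of $M$ is a $\mathbb{Z}$-linear combination of the integers $\dim M_i$.
\end{fact}

\section{Upper motives}

Let $\FF$ be a finite field of characteristic $p$, for instance $\FF_p$. We work in the category $\CM(F;\FF)$ of Chow motives with coefficients in $\FF$, and denote the Tate motives by $\FF[i]$. For irreducible smooth projective varieties $X$ and $Y$, a morphism $M(X)\to M(Y)$ is an element $\alpha\in\CH_{\dim X}(X\times Y)\otimes\FF$. Its \emph{multiplicity} is the scalar $\mult(\alpha)$ such that the push-forward of $\alpha$ to $X$ is $\mult(\alpha)[X]$.

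The motive of a projective homogeneous variety $X$ is a finite sum of indecomposable motives, unique up to order and isomorphism \cite[Corollary 2.6]{Ka}. Exactly one of the summands has a non-zero Chow group in codimension $0$.

\begin{df}
This summand is the \emph{upper motive} of $X$. If $D$ is a $p$-primary division algebra and $1\le p^k\le\deg(D)$, the upper motive of $X(p^k;D)$ is denoted by $M^k_D$.
\end{df}

The next criterion is a formal consequence of the fact that every endomorphism of $M(X)$ has an idempotent power.

\begin{fact}[{\cite[Corollary 2.15]{Ka}}]\label{crit}
Two projective homogeneous varieties $X$ and $Y$ have isomorphic upper motives if and only if there are morphisms $M(X)\to M(Y)$ and $M(Y)\to M(X)$ of multiplicity $1$.
\end{fact}

The interest of the motives $M^k_D$ comes from the following result. It plays no part in their classification, and enters only in theorem \ref{dicho}.

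\begin{fact}[{\cite[Theorems 3.5 and 3.8]{Ka}}]\label{struct}
Let $A$ be a central simple algebra, and let $D$ be the division algebra representing the $p$-primary part of its Brauer class. Every indecomposable summand of the motive of a projective $\PGL_1(A)$-homogeneous variety is isomorphic to some $M^k_D[i]$.
\end{fact}

\section{Rational maps between generalized Severi-Brauer varieties}

In this section we decide when two generalized Severi-Brauer varieties have points over the same fields. No motives are involved.

\textbf{A dimension count.} We first look at a rational map in one direction.

\begin{lem}\label{key}
Let $A$ and $B$ be $p$-primary central simple $F$-algebras, and let $d\le\deg(A)$ and $e\le\deg(B)$ be powers of $p$. If there is a rational map $f:X(d;A)\dashrightarrow X(e;B)$, then for some integer $i\geq 0$
$$\frac{d}{\gcd(d,i)}\,\ind(B\otimes A^{\otimes -i})\quad\text{divides}\quad e.$$
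\end{lem}

\begin{proof}
Write $A_L=\End(V)$ and $B_L=\End(W)$. Let $R$ be the ring of polynomial functions on $V^d$, so that $W\otimes R$ is the module of polynomial maps $V^d\to W$. Let $\Omega\subset V^d$ be the dense open set of linearly independent tuples $v=(v_1,\dots,v_d)$ such that $f$ is defined at the span $\langle v\rangle$. We set
$$M=\{\varphi\in W\otimes R\ :\ \varphi(v)\in f(\langle v\rangle)\text{ for all }v\in\Omega(L)\}.$$
The spaces $f(\langle v\rangle)$ form a subbundle of rank $e$ of the trivial bundle $\Omega\times W$. As $\Omega(L)$ is dense, $M$ is the intersection, inside $W\otimes\Frac(R)$, of $W\otimes R$ with the generic fiber of this subbundle. Hence $M$ is a finitely generated $R$-module, and clearing denominators shows that its rank is $e$.

The span $\langle v\rangle$ does not change when the vectors $v_j$ are rescaled. Since $L$ is infinite, it follows that $M=\bigoplus_I M_I$, where $I=(i_1,\dots,i_d)$ runs over $\mathbb{N}^d$ and $M_I$ consists of the elements of $M$ which are homogeneous of degree $i_j$ in $v_j$ for every $j$. The span does not change either when the $v_j$ are permuted, so $\dim M_I$ is a symmetric function of $I$. Writing $|I|=i_1+\dots+i_d$, we claim that
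\begin{equation}\tag{$\ast$}
\ind(B\otimes A^{\otimes -|I|})\quad\text{divides}\quad\dim M_I.
\end{equation}

Indeed, put $i=|I|$ and $H=\Hom(V^{\otimes i},W)$. Then $(B\otimes A^{\otimes -i})_L=\End(H)$, and we may take $\sigma_H(\psi)=\sigma_W\circ\psi\circ(\sigma_V^{-1})^{\otimes i}$. The formula
$$\pi(\psi)(v)=\psi(v_1^{\otimes i_1}\otimes\dots\otimes v_d^{\otimes i_d})$$
defines a linear map $\pi$ from $H$ to the space of all polynomial maps of multidegree $I$. It is onto, because a monomial is a product of linear forms. By construction
$$\pi(\sigma_H\psi)(\sigma_Vv)=\sigma_W\bigl(\pi(\psi)(v)\bigr)\quad\text{for all }v\in V^d,$$
so $\ker\pi$ is a stable subspace of $H$. Since $f$ is defined over $F$, the map $\sigma_V$ permutes $\Omega(L)$ and $f(\langle\sigma_Vv\rangle)=\sigma_W(f(\langle v\rangle))$, so $\pi^{-1}(M_I)$ is stable too. Now $\dim M_I=\dim\pi^{-1}(M_I)-\dim\ker\pi$, and $(\ast)$ follows from fact \ref{stable}.

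Grade $M$ by total degree. Its rank $e$ is not a multiple of $pe$, so by fact \ref{hilb} there is an $i$ such that $pe$ does not divide $\sum_{|I|=i}\dim M_I$. Group the terms of this sum into orbits under cyclic permutation of the $d$ entries of $I$. We find a tuple $I$ with $|I|=i$, whose orbit has $t$ elements, say, such that $pe$ does not divide $t\dim M_I$.

As $t$ divides $d$, the integer $t\cdot\ind(B\otimes A^{\otimes -i})$ is a power of $p$. By $(\ast)$ it is not a multiple of $pe$, so it divides $e$. Finally, $I$ consists of a block of length $t$ repeated $d/t$ times. Thus $d/t$ divides both $d$ and $i$, which means that $d/\gcd(d,i)$ divides $t$.
\end{proof}

\textbf{Classification of the varieties.} We now turn to maps in both directions.

\begin{notation}
For generalized Severi-Brauer varieties $X$ and $Y$, we write $X\approx Y$ if for every field extension $K/F$, the set $X(K)$ is non-empty exactly when $Y(K)$ is.
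\end{notation}

If $X\approx Y$, then taking $K=F(X)$ and $K=F(Y)$ gives rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$. The converse, which we do not need, holds by the Lang-Nishimura lemma. The next theorem is therefore a form of \cite[Theorem 3.5]{DC}.

\begin{theo}\label{rat}
Let $D$ and $D'$ be $p$-primary division algebras over $F$, and let $d<\deg(D)$ and $e<\deg(D')$ be powers of $p$. Then $X(d;D)\approx X(e;D')$ if and only if $d=e$ and $\langle D\rangle=\langle D'\rangle$.
\end{theo}

\begin{proof}
The conditions are sufficient by fact \ref{basic}(i) and (ii). Conversely, assume that $X(d;D)\approx X(e;D')$ and, by symmetry, that $e\le d$. Lemma \ref{key} gives an integer $i\geq 0$ such that
\begin{equation}\tag{$\ast\ast$}
\frac{d}{\gcd(d,i)}\,\ind(D'\otimes D^{\otimes -i})\quad\text{divides}\quad e.
\end{equation}

Let $K$ be the function field of $X(1;D^{\otimes i})$. It splits $D^{\otimes i}$, so $\ind(D'_K)$ divides $e$ by $(\ast\ast)$. Hence $X(e;D')$ has a $K$-point, and therefore so does $X(d;D)$. In other words, there is a rational map $X(1;D^{\otimes i})\dashrightarrow X(d;D)$. Applying lemma \ref{key} to this map, we get an integer $j$ with
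$$\ind(D^{\otimes(1-ij)})\le d<\ind(D).$$
By fact \ref{basic}(ii), $p$ divides $1-ij$. Hence $i$ is prime to $p$.

Relation $(\ast\ast)$ now says that $d\cdot\ind(D'\otimes D^{\otimes -i})$ divides $e$. Since $e\le d$, this forces $d=e$ and $[D']=[D]^i$ in $\Br(F)$. As $i$ is prime to $p$, we get $\langle D'\rangle=\langle D\rangle$.
\end{proof}

\section{Consequences for motives}

It remains to express the relation $\approx$ in terms of upper motives.

\begin{prop}\label{link}
Let $X=X(d;A)$ and $Y=X(e;B)$ be generalized Severi-Brauer varieties. If $X\approx Y$, then their upper motives are isomorphic. The converse holds if $A$ and $B$ are $p$-primary.
\end{prop}

\begin{proof}
If $X\approx Y$, there are rational maps in both directions. The closures of their graphs have multiplicity $1$, and fact \ref{crit} applies.

Conversely, if the upper motives are isomorphic, fact \ref{crit} provides a morphism $M(X)\to M(Y)$ of multiplicity $1$. By the projection formula, it sends any $K$-point of $X$ to a $0$-cycle on $Y_K$ of degree $1\in\FF$. So if $X(K)$ is non-empty, then $Y_K$ has a closed point of degree prime to $p$, and $Y(K)$ is non-empty by fact \ref{basic}(i) and (iii). The same holds with $X$ and $Y$ exchanged.
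\end{proof}

\textbf{Classification of the upper motives.} We can now prove the main theorem.

\begin{theo}[{\cite[Theorem 4.4]{DC}}]\label{main}
Let $D$ and $D'$ be $p$-primary division algebras over $F$, and let $0\le k<v_p(\deg(D))$ and $0\le k'<v_p(\deg(D'))$. Then $M^k_D\simeq M^{k'}_{D'}$ in $\CM(F;\FF)$ if and only if $k=k'$ and $\langle D\rangle=\langle D'\rangle$.
\end{theo}

\begin{proof}
By proposition \ref{link}, the two motives are isomorphic if and only if $X(p^k;D)\approx X(p^{k'};D')$. Apply theorem \ref{rat} with $d=p^k$ and $e=p^{k'}$.
\end{proof}

\textbf{The dichotomy.} For a central simple algebra $A$, consider the indecomposable summands of the motives of all projective $\PGL_1(A)$-homogeneous varieties. Let $\mathfrak{X}^p_A$ be the set of isomorphism classes of their shifts in $\CM(F;\FF)$.

\begin{theo}[{\cite[Theorem 4.5]{DC}}]\label{dicho}
For any central simple $F$-algebras $A$ and $A'$, the sets $\mathfrak{X}^p_A$ and $\mathfrak{X}^p_{A'}$ either coincide or have only the Tate motives in common.
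\end{theo}

\begin{proof}
Let $D$ and $D'$ be the division algebras representing the $p$-primary parts of $[A]$ and $[A']$. Write $\ind(A)=m\deg(D)$, so that $m$ is prime to $p$. For $p^k\le\deg(D)$, fact \ref{basic}(i) gives $X(mp^k;A)\approx X(p^k;D)$, hence $M^k_D\in\mathfrak{X}^p_A$ by proposition \ref{link}. With fact \ref{struct}, this shows that $\mathfrak{X}^p_A$ consists exactly of the classes of the motives $M^k_D[i]$, for $0\le k\le v_p(\deg(D))$ and $i\in\mathbb{Z}$. The largest value of $k$ gives the Tate motives, since $X(\deg(D);D)=\Spec(F)$. The same description holds for $A'$.

Suppose that $M^k_D[i]\simeq M^{k'}_{D'}[i']$ is not a Tate motive. Then $i=i'$, because both are the least $j$ for which this motive has a non-zero morphism to $\FF[j]$. Theorem \ref{main} gives $\langle D\rangle=\langle D'\rangle$. Hence $\deg(D)=\deg(D')$, and by the same theorem $M^l_D\simeq M^l_{D'}$ for all $0\le l<v_p(\deg(D))$. Therefore $\mathfrak{X}^p_A=\mathfrak{X}^p_{A'}$.
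\end{proof}

\end{document}
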